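\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\ok}{\overline{k}}
\newcommand{\oF}{\overline{\mathbb F}_q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C_\infty}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bw}{\mathbf w}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
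\numberwithin{equation}{section}

\title[Hyperderivatives at all arguments and all algebraic points]{Hyperderivatives of the gamma and multiple zeta deformation series at all $p$-adic arguments and all algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harada and Matsuzuki proved that, at $t=\theta$, the hyperderivatives of the deformation series of arithmetic gamma values with rational arguments are independent of those of the Anderson--Thakur series, apart from the contribution of the Carlitz period. We prove this for all $p$-adic arguments and simultaneously at all algebraic points of the disc of convergence. We also find the exact transcendence degree of the hyperderivatives of the gamma series up to any given order, over $\ok$, over the field coming from multiple zeta values, and over a field containing the periods of all Anderson $t$-motives. For irrational arguments these series do not come from $t$-motives. The proof uses a lifting theorem for chains of functional equations and a translation argument.
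\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Background in positive characteristic}
Let $q$ be a power of a prime $p$. Put $A=\FF_q[\theta]$, $k=\FF_q(\theta)$ and $k_\infty=\FF_q((1/\theta))$. Let $\CC$ be a completed algebraic closure of $k_\infty$, with $|\theta|=q$, and let $\ok$ be the algebraic closure of $k$ in $\CC$.

For $s\in\ZZ_p$ write $s=\sum_{m\ge0}d_m(s)q^m$ with $0\le d_m(s)<q$, and put $\lfloor s/q^m\rfloor=\sum_{j\ge0}d_{m+j}(s)q^j$. Goss's arithmetic gamma value $\Gamma(s)$ is the value at $t=\theta$ of the series
\[
G(s)=G(s;t)=\prod_{i\ge1}\prod_{j=0}^{i-1}\Bigl(1-\frac{t^{q^j}}{\theta^{q^i}}\Bigr)^{d_i(s)}
=\prod_{m\ge1}\Bigl(1-\frac{t}{\theta^{q^m}}\Bigr)^{\lfloor s/q^m\rfloor}
\]
introduced in \cite{HM}. The Carlitz period is deformed by
\[
\Omega=(-\theta)^{-q/(q-1)}\prod_{m\ge1}(1-t/\theta^{q^m}).
\]
Thakur's multiple zeta value of index $\bw=(w_1,\dots,w_d)$ is deformed by the Anderson--Thakur series \cite{AT09}
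\[
\zeta_A^{\rm AT}(\bw)=\sum_{i_1>\dots>i_d\ge0}\ \prod_{j=1}^d\frac{H_{w_j-1}^{(i_j)}}{\bigl((t-\theta^q)\cdots(t-\theta^{q^{i_j}})\bigr)^{w_j}} .
\]
Here the $H_w\in A[t]$ are the Anderson--Thakur polynomials, and $f^{(i)}$ is obtained by raising the coefficients of $f$ to the power $q^i$. All these series converge on
\[
D=\{\xi\in\ok\mid |\xi|<q^q\}.
\]
The hyperderivatives are defined by $f(t+X)=\sum_j(\partial_t^{(j)}f)X^j$. Their values at $\xi$ are the Taylor coefficients of $f$, and we write
\[
J_n(f,\xi)=\{\partial_t^{(j)}f|_{t=\xi}\mid0\le j\le n\}.
\]

The transcendence of gamma values was proved by Thakur \cite{T96}, Allouche \cite{Al96} and, for every $s\in\ZZ_p\setminus\ZZ_{\ge0}$, by Mend\`es France and Yao \cite{MY97}. For rational $s$, Chang, Papanikolas, Thakur and Yu \cite{CPTY10} found all algebraic relations among gamma values and Carlitz zeta values. Harada and Matsuzuki added multiple zeta values and hyperderivatives, using the Galois theory of Papanikolas \cite{P08} and the prolongations of Maurischat \cite{M18}. In terms of $G(s)$, their result reads as follows.

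\begin{thm}[{\cite[Theorem 0.3 and \S\S3--4]{HM}}]\label{thm:HM}
Let $n\ge0$ and $l\ge1$, and let $I$ be a finite set of indices which contains every consecutive subindex of each of its elements. Put
\[
\mathsf C=J_n(\Omega,\theta),\quad
\mathsf G=\bigcup_{j=0}^{l-1}J_n\Bigl(G\Bigl(\frac{q^j}{1-q^l}\Bigr),\theta\Bigr),\quad
\mathsf Z=\bigcup_{\bw\in I}J_n(\zeta^{\rm AT}_A(\bw),\theta).
\]
Then $\trdeg_{\ok}\ok(\mathsf C,\mathsf G)=l(n+1)$, and
\begin{equation}\label{eq:add}
\trdeg_{\ok}\ok(\mathsf C,\mathsf G,\mathsf Z)
=\trdeg_{\ok}\ok(\mathsf C,\mathsf G)+\trdeg_{\ok}\ok(\mathsf C,\mathsf Z)-\trdeg_{\ok}\ok(\mathsf C).
\end{equation}
\end{thm}

Maurischat and Namoijam \cite{MN26} have since treated hyperderivatives of periods of Anderson modules whose Galois representations have open image. Harada \cite{H26} has applied the results of \cite{HM} to polygamma values at $t=\theta$, and asks in \cite[\S1.1.4]{H26} for an extension to other algebraic points.

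We remove the restrictions on the arguments, the points and the indices in Theorem \ref{thm:HM}. Take arbitrary pairs $(s_1,\xi_1),\dots,(s_h,\xi_h)\in\ZZ_p\times D$ and $n\ge0$. From now on,
\[
\mathsf G=\bigcup_{i=1}^hJ_n(G(s_i),\xi_i),\qquad \mathsf C=\bigcup_{i=1}^hJ_n(\Omega,\xi_i).
\]

\begin{thm}\label{thm:add}
The equality \eqref{eq:add} holds for these sets $\mathsf G$, $\mathsf C$ and every finite set $\mathsf Z$ of Taylor coefficients of Anderson--Thakur series, of any indices and orders, at any points of $D$.
\end{thm}

This follows from an exact formula, which we prove over three fields
\[
\ok\subset\cZ\subset\cP .
\]
The field $\cZ$ is generated over $\ok$ by the Taylor coefficients, at all points of $\ok$, of $\Omega$ and of the entire series $\mathscr L_\bw=\Omega^{w_1+\dots+w_d}\zeta_A^{\rm AT}(\bw)$. The field $\cP$ is generated in the same way by the entire solutions of all equations $\psi^{(-r)}=\Phi\psi$ with $\Phi$ a matrix over $\ok[t]$ (see \S\ref{ss:systems}). It contains the periods of all rigid analytically trivial Anderson $t$-motives over $\ok$. Throughout, $K$ denotes one of these three fields.

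\begin{defn}\label{def:triv}
A sequence in an abelian group is \emph{$\ok$-trivial} if it is eventually zero, \emph{$\cZ$-trivial} if it is eventually constant, and \emph{$\cP$-trivial} if it is eventually periodic.

Let $\cN$ be the group of functions $c\colon\ok\times\NN\to\ZZ_p$ such that $c(\xi,\cdot)=0$ for all but finitely many $\xi$. It is a $\ZZ[\tau]$-module by
\[
(\tau c)(\xi^q,m+1)=c(\xi,m),\qquad(\tau c)(\xi,1)=0 .
\]
We call $c$ \emph{$K$-trivial} (resp.\ \emph{$K$-trivial modulo $p^e$}) if every sequence $c(\xi,\cdot)$ (resp.\ its reduction modulo $p^e$) is $K$-trivial. For a sequence $a$, we denote by $[a,\xi]\in\cN$ the function which is $a$ at $\xi$ and zero at the other points.
\end{defn}

Put $\mathbf d_i=[(d_m(s_i))_{m\ge1},\xi_i]$. For $j\ge1$ consider the module of digit relations
\[
\Bigl\{(f_1,\dots,f_h)\in\ZZ[\tau]^h\ \Big|\ \sum_if_i\mathbf d_i\text{ is $K$-trivial modulo }p^{1+v_p(j)}\Bigr\}.
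\]
Let $\delta_j^K$ be $h$ minus the rank of its image in $\FF_p[\tau]^h$. Let $\delta_0^K$ be the rank of the group generated by the values $G(s_i;\xi_i)$ modulo elements algebraic over $K$. Theorem \ref{thm:full} describes $\delta_0^K$ explicitly as well. Our main result is the following.

\begin{thm}\label{thm:main}
For $K=\ok,\cZ,\cP$ we have
\[
\trdeg_KK(\mathsf G)=\delta_0^K+\delta_1^K+\dots+\delta_n^K .
\]
\end{thm}

Call a finite set $\Xi\subset\ok$ \emph{separated} if the elements $\xi^{q^e}$ with $\xi\in\Xi$ and $e\ge0$ are pairwise distinct. For such sets the formula is simpler.

\begin{cor}\label{cor:sep}
Let $\Xi\subset D$ be separated and $s_1,\dots,s_h\in\ZZ_p$. Let $\Lambda\subset\ZZ^h$ be the smallest subgroup modulo which the sequence $(d_m(s_1),\dots,d_m(s_h))_m$ is $K$-trivial, and let $e_1,\dots,e_\rho$ be its nonzero elementary divisors. Then
\[
\trdeg_KK\bigl(J_n(G(s_i),\xi)\bigm|1\le i\le h,\ \xi\in\Xi\bigr)
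=\#\Xi\cdot\sum_{j=1}^\rho\Bigl(1+\Bigl\lfloor\frac n{p^{v_p(e_j)}}\Bigr\rfloor\Bigr).
\]
\end{cor}

In particular, $G(s;\xi)$ is transcendental over $\cP$ whenever $s\notin\mathbb Q$ and $\xi\notin\oF$. So the period interpretation used in \cite{HM} cannot be extended to irrational arguments. Corollary \ref{cor:poly} gives the extension asked for by Harada of his independence theorem for Carlitz--Goss type polygamma values. We do not compute the term $\trdeg_{\ok}\ok(\mathsf C,\mathsf Z)$, which involves no gamma series. For results on it see \cite{Ma24}.

\subsection{Background in characteristic 0}
Our method descends from Mahler's method for equations $f(z)=B(z)f(z^q)$. Its modern form lifts relations among values to relations among functions; see \cite{AF} and the references there. Loxton and van der Poorten \cite{LP77} considered chains in which the equation changes at each step. This is the situation of an irrational $s$. Denis \cite{D06} applied Mahler's method to periods in positive characteristic, and Fernandes \cite{F} proved a lifting theorem in that setting. The counterpart for $t$-motives is the criterion of \cite{ABP04}, refined in \cite{C09}.

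There are two difficulties in our case. First, the limit functions of the chain may be very degenerate, for instance when the nonzero digits are sparse. We therefore compare two nearby limit functions, and show that their quotient acts by translation on the variety of relations. Second, the exponents $\lfloor s/q^m\rfloor$ are $p$-adic, so only the normalized series $G(s;\xi+X)/G(s;\xi)$ modulo $X^{n+1}$ satisfy a chain of equations. Passing to them extends the use of the logarithmic derivative in \cite{Al96,MY97}. We recover the values at the end by differentiating a hypothetical relation.

The plan is as follows. Section 1 fixes the notation, and Section 2 proves the lifting theorem. Section 3 contains the translation argument. We prove the independence of the normalized series over $\cP$ in Section 4, and over $\ok$ and $\cZ$ in Section 5. Section 6 adds the values, and Section 7 proves the results stated above.

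\section{Preliminaries}
\subsection{Notations}
Besides the symbols of the introduction, we use the following.
\begin{itemize}
\setlength{\leftskip}{0.6cm}
\item[$\NN=$] $\{1,2,3,\dots\}$.
\item[$\mathbb E=$] the ring of entire series in $t$ whose coefficients lie in a finite extension of $k_\infty$.
\item[$\sigma=$] the shift of sequences, $(\sigma a)_m=a_{m+1}$.
\item[$U_n=$] the multiplicative group of series $1+y_1X+\dots+y_nX^n$ modulo $X^{n+1}$, an algebraic group with coordinates $y_1,\dots,y_n$.
\end{itemize}
A \emph{one-unit} is an element $u\in\CC$ with $|u-1|<1$. The one-units form a $\mathbb Q_p$-vector space under exponentiation. A point is \emph{generic} over a field if its coordinates are algebraically independent over that field.

We need the following form of a theorem of Morse and Hedlund \cite{MH38}.

\begin{lem}\label{lem:MH}
Let $a$ be a sequence in a finite set and $r\ge1$. If $(\sigma^{r\nu}a)_\nu$ has finitely many accumulation points in the product topology, then $a$ is eventually periodic.
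\end{lem}
\begin{proof}
Passing to blocks, assume $r=1$. Choose $\ell$ such that the accumulation points are distinguished by their first $\ell$ terms. Every sufficiently late block of length $\ell+1$ of $a$ begins an accumulation point, so it is determined by its first $\ell$ terms. Hence $a$ is eventually periodic.
\end{proof}

\subsection{Frobenius systems}\label{ss:systems}
A \emph{Frobenius system} of level $r\ge1$ is a column $\psi$ with entries in $\mathbb E$ such that $\psi^{(-r)}=\Phi\psi$ for a square matrix $\Phi$ over $\ok[t]$. It is then also of level $r'$ for every multiple $r'$ of $r$. By definition, $\cP$ is generated over $\ok$ by the Taylor coefficients at points of $\ok$ of all Frobenius systems. The columns of rigid analytic trivializations of Anderson $t$-motives are examples, by \cite[Proposition 3.1.3]{ABP04}.

For $\bw=(w_1,\dots,w_d)$ let $\Psi_\bw$ be the lower triangular matrix of size $d+1$ with entries
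\[
(\Psi_\bw)_{ij}=\Omega^{w_i+\dots+w_d}\mathscr L_{(w_j,\dots,w_{i-1})}\qquad(i\ge j),
\]
where $\mathscr L_\emptyset=1$. The series $\Omega$ and the columns of $\Psi_\bw$ are Frobenius systems of level $1$ \cite{AT09,C14}. Thus each of the three fields $K$ is generated over $\ok$ by the Taylor coefficients, at all points of $\ok$, of a family of Frobenius systems. We call these the \emph{systems of $K$}. The family is empty for $K=\ok$.

Let $\psi$ have level $r$. By the Leibniz rule, the prolongation $(\partial_t^{(j)}\psi)_{j\le n}$ is again a Frobenius system \cite{M18}. Moreover, entry by entry,
\begin{equation}\label{eq:twist}
\partial_t^{(j)}\psi^{(r)}|_{t=\xi^{q^r}}=\bigl(\partial_t^{(j)}\psi|_{t=\xi}\bigr)^{q^r}.
\end{equation}
Since $\psi=\Phi^{(r)}\psi^{(r)}$, this has two consequences.
\begin{enumerate}
\item[(S1)] The Taylor coefficients of $\psi$ at $\xi^{q^r}$ lie in the $\ok$-algebra generated by those at $\xi$.
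\item[(S2)] The Taylor coefficients of $\psi$ at a point $\xi\in\oF$ lie in $\ok$.
\end{enumerate}
For (S2), take $r$ with $\xi^{q^r}=\xi$. The value at $\xi$ of a prolongation solves a system $y=By^{(r)}$ over $\ok$. The Jacobian of this system is the identity, so it has finitely many solutions.

\subsection{Local parameters}\label{ss:chart}
A \emph{chart} consists of a finite extension $L\subset\CC$ of $k_\infty$, with residue field $\FF_Q$ where $Q=q^r$, a dense subfield $F\supset\FF_Q$ finite over $k$, and a uniformizer $\alpha\in F$. We always take the chart so large that $L$ contains the coefficients of the Frobenius systems under discussion, $F$ contains the algebraic numbers under discussion (including the coefficients of the matrices $\Phi$), and $r$ is a multiple of the levels.

For $a\in L=\FF_Q((\alpha))$, let $a(z)\in\FF_Q((z))$ be its expansion with $\alpha$ replaced by a variable $z$. Put
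\[
\vartheta=\theta(z),\qquad\alpha_\nu=\alpha^{Q^\nu},\qquad\text{so that}\quad a(\alpha_\nu)=a^{Q^\nu}.
\]
We write $\deg=-\ord_\alpha$ on $L$ and $\deg=-\ord_z$ on $F((z))$. The degree of a vector is the largest degree of its entries.

Let $\cO\subset F$ be the ring of functions regular away from the place given by $L$, and let $\mathfrak g$ be the genus of $F$. Embed $F\otimes_{\FF_Q}F$ in $F((z))$ by $a\otimes b\mapsto a\,b(z)$, and put $\mathbf O=F\otimes\cO$. Nonzero elements of $\cO$ and of $\mathbf O$ have degree $\ge0$. The Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
\dim_F\{a\in\mathbf O\mid\deg a\le N\}\ge N+1-\mathfrak g .
\end{equation}
Let $\mathbf F\subset\ok((z))$ be the field generated by $\ok$ and the $a(z)$ with $a\in F$. It is a finite extension of $\ok(\vartheta)$.

If $\kappa$ is perfect and $F'\subset\kappa((z))$ is a finite extension of $\kappa(z)$, then $[F':F'^{p^N}]=p^N$. Hence
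\begin{equation}\label{eq:pbasis}
F'=\bigoplus_{0\le i<p^N}z^iF'^{p^N},\qquad F'\cap\kappa((z^{p^N}))=F'^{p^N}.
\end{equation}
This also applies to $F\subset\FF_Q((\alpha))$.

For a Frobenius system $\psi=\sum_ia_it^i$ and $\xi\in F$, put $\psi_\xi(z)=\sum_ia_i(z)\xi^i$. As $\psi$ is entire, this column has entries in $F((z))$ and converges for $0<|z|<1$. We have $\psi_\xi(\alpha)=\psi(\xi)$, and $\psi_\xi(z)=B(z)\psi_\xi(z^Q)$ for a matrix $B$ over $F\otimes F$. Multiplying $\psi$ by a power of $\alpha$ removes the pole at $z=0$.

Now take prolongations, direct sums and tensor powers. Given finitely many elements of $K$, we obtain a chart and a column $f$ over $F[[z]]$, convergent for $|z|<1$, such that
\begin{equation}\label{eq:f}
f_1=1,\qquad f(z)=B(z)f(z^Q)\quad\text{with $B$ over }F\otimes F,
\end{equation}
and such that the given elements, multiplied by a common denominator, lie in the $F$-span of the $f_i(\alpha)$. The $f_i$ are monomials in $z$ and the entries of the columns $(\partial_t^{(j)}\psi)_\xi(z)$. Only the systems $\psi$ of $K$ and the points $\xi$ needed to write the given elements occur, and $j$ is at most the largest order needed.

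\section{Lifting of linear relations}
The next proposition replaces the criterion of \cite{ABP04}. Its proof is a determinant argument in the style of Siegel and Shidlovskii. It is important that the degree bound does not depend on the limit $g$.

\begin{prop}\label{prop:lift}
Fix a chart, and let $\nu$ run through an infinite subset of $\NN$. Let $g_\nu\in F[[z]]^M$ be columns with first entry $1$. Assume that they converge and are uniformly bounded on a fixed closed disc around $0$, and that they tend $z$-adically to $g$. Let $v_\nu\in\cO^M$ be rows with
\[
\deg v_\nu\le CQ^\nu,\qquad v_\nu\,g_\nu(\alpha_\nu)=0 .
\]
Then for every large $\nu$ there is a row $V\in\mathbf O^M$ such that
\[
\deg V\le C+M\mathfrak g,\qquad Vg=0,\qquad V(\alpha_\nu)=v_\nu .
\]
\end{prop}
\begin{proof}
Put $C'=C+M\mathfrak g$. The rows $V\in\mathbf O^M$ of degree at most $C'$ form a finite-dimensional space. So we can choose $T\in\NN$ such that, for these rows, $\deg(Vg)\le C'-T$ implies $Vg=0$.

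For $V\in\mathbf O^M$ put $\widetilde V=(V,z^{-T}Vg)$, and let $W_N=\{V\mid\deg\widetilde V\le N\}$. Then $W_{-1}=0$, and \eqref{eq:RR} gives
\[
\dim_FW_N\ge M(N+1-\mathfrak g)-T .
\]
Let $\mu_i$ be the least $N$ such that $W_N$ has rank at least $i$ over $F((z))$. Choose $V_i\in W_{\mu_i}$, for $1\le i\le M$, linearly independent over $F((z))$.

If some elements of $W_N$ are $F$-linearly independent modulo $W_{N-1}$, then the coefficients of $z^{-N}$ in the corresponding $\widetilde V$ are independent. So these elements are independent over $F((z))$. Hence $\dim W_N/W_{N-1}\le\#\{i\mid\mu_i\le N\}$, and $\dim W_N\le\sum_i(N+1-\mu_i)$ for large $N$. Comparing the two bounds, we obtain
\begin{equation}\label{eq:mink}
\mu_1+\dots+\mu_M\le T+M\mathfrak g .
\end{equation}

Scale the $V_i$ so that their entries lie in $\cO\otimes\cO$. For large $\nu$, the rows $V_i(\alpha_\nu)\in\cO^M$ form a basis of $F^M$. Also $g_\nu\equiv g\pmod{z^T}$, so $\deg(V_ig_\nu)\le\mu_i-T$. The uniform bound on the $g_\nu$ now gives
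\[
\deg V_i(\alpha_\nu)\le\mu_iQ^\nu+O(1),\qquad
\deg\bigl(V_i(\alpha_\nu)g_\nu(\alpha_\nu)\bigr)\le(\mu_i-T)Q^\nu+O(1).
\]
Let $\Delta_i\in\cO$ be the determinant of the matrix with rows $V_j(\alpha_\nu)$ for $j\ne i$ and $i$-th row $v_\nu$. It does not change if we replace the first column by the product of the matrix with $g_\nu(\alpha_\nu)$. Therefore, by \eqref{eq:mink},
\[
\deg\Delta_i\le\Bigl(C+\sum_{j\ne i}\mu_j-T\Bigr)Q^\nu+O(1)\le(C'-\mu_i)Q^\nu+O(1).
\]
If $\mu_i>C'$, this forces $\Delta_i=0$ for large $\nu$. By Cramer's rule, $v_\nu$ is an $F$-linear combination of the $V_i(\alpha_\nu)$ with $\mu_i\le C'$. For these $i$ we have $V_ig=0$ by the choice of $T$. Take for $V$ the same combination of the $V_i$.
\end{proof}

\section{Infinite products associated to sequences of exponents}
\subsection{Normalized series}
For $c\in\cN$ put
\[
U(c)=\prod_{\xi\in\ok}\prod_{m\ge1}\Bigl(1-\frac X{\theta^{q^m}-\xi}\Bigr)^{c(\xi,m)}\in1+X\CC[[X]],
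\]
omitting the factors with $\xi=\theta^{q^m}$. Thus, for $\xi\in D$,
\begin{equation}\label{eq:GU}
G(s;\xi+X)=G(s;\xi)\,U\bigl([(\lfloor s/q^m\rfloor)_m,\xi]\bigr).
\end{equation}
Until the end of Section 5 we fix $n,E\ge1$ with $p^E>n$, and regard $U(c)$ as a point of $U_n$. This point depends only on $c$ modulo $p^E$.

Let $\tau$ act on $U_n$ by raising the coordinates to the power $q$. Then $c\mapsto U(c)$ is $\ZZ[\tau]$-linear. If $f\in\ZZ[\tau]$ and $p\nmid f$, the $j$-th coordinate of $f\cdot y$ is a nonzero additive polynomial in $y_j$ plus a polynomial in $y_1,\dots,y_{j-1}$. So $f$ is an isogeny of $U_n$. Using the adjugate matrix, we obtain:
\begin{enumerate}
\item[(U1)] A matrix $\mathsf A\in\Mat_h(\ZZ[\tau])$ with $p\nmid\det\mathsf A$ defines an isogeny of $U_n^h$.
\end{enumerate}

If $c$ has finite support, then $U(c)\in U_n(\ok)$. For $\xi\in D$ we have $U([(1,1,\dots),\xi])=\Omega(\xi+X)/\Omega(\xi)$. The products $\prod_{m\equiv j\,(l)}(1-t/\theta^{q^m})$ are Frobenius systems of level $l$, and every point of $\ok$ is $\xi^{q^e}$ for some $\xi\in D$ and $e\geq 0$. Hence:
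\begin{enumerate}
\item[(U2)] If $c$ is $K$-trivial modulo $p^E$, then $U(c)\in U_n(K)$.
\end{enumerate}

\begin{defn}
A family $c_1,\dots,c_h\in\cN$ is \emph{$K$-free} if $\sum_if_ic_i$, with $f_i\in\ZZ[\tau]$, is $K$-trivial modulo $p$ only when $p$ divides all the $f_i$.
\end{defn}

\begin{lem}\label{lem:normal}
Let $c$ be a column of $h$ elements of $\cN$. There are $\mathsf A\in\Mat_h(\ZZ[\tau])$ with $p\nmid\det\mathsf A$ and integers $0\le e_i\le E$ such that
\[
(\mathsf Ac)_i=c_i'+p^{e_i}b_i ,
\]
where the $c_i'$ are $K$-trivial and integer-valued, and $(b_i)_{e_i<E}$ is $K$-free. The functions $c_i'$ and $b_i$ vanish wherever $(\mathsf Ac)_i$ does.

For $1\le e\le E$, let $N_e$ be the module of rows $f\in\ZZ[\tau]^h$ such that $fc$ is $K$-trivial modulo $p^e$. Its image in $\FF_p[\tau]^h$ has rank $\#\{i\mid e_i\ge e\}$.
\end{lem}
\begin{proof}
Among all choices of $\mathsf A$ and $e_i$ for which each $(\mathsf Ac)_i$ is $K$-trivial modulo $p^{e_i}$, take one with $\sum e_i$ maximal. Let $c_i'$ be the least nonnegative residue of $(\mathsf Ac)_i$ modulo $p^{e_i}$. This defines $b_i$.

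Suppose that $\sum_{i\in S}f_ib_i$ is $K$-trivial modulo $p$, where $S\neq\emptyset$, and $e_i<E$ and $p\nmid f_i$ for $i\in S$. Take $j\in S$ with $e_j$ maximal, and replace the row $\mathsf A_j$ by $\sum_{i\in S}p^{e_j-e_i}f_i\mathsf A_i$. This multiplies $\det\mathsf A$ by $f_j$ and allows us to increase $e_j$, a contradiction.

The rows $\mathsf A_i$ with $e_i\ge e$ lie in $N_e$ and are independent modulo $p$. Conversely, let $f\in N_e$ and $g=f\adj\mathsf A$, so that $(\det\mathsf A)f=g\mathsf A$. Then $\sum_{e_i<e}p^{e_i}g_ib_i$ is $K$-trivial modulo $p^e$. If $p^e$ did not divide all the coefficients $p^{e_i}g_i$, division by their largest common power of $p$ would contradict freeness. So $p\mid g_i$ whenever $e_i<e$, which gives the rank.
\end{proof}

\subsection{Limit functions}
Take $c_1,\dots,c_h\in\cN$, finitely many one-units $u_i\in\ok$, and finitely many $\lambda_j\in\ZZ_p$. We always assume:
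\begin{enumerate}
\item[($*$)] The $u_i$ are multiplicatively independent, and $1$ and the $\lambda_j$ are linearly independent over $\mathbb Q$.
\end{enumerate}
We study the point
\[
x=\bigl((U(c_i))_i,\ (u_i^{\lambda_j})_{i,j}\bigr)\quad\text{of the group}\quad\cG=U_n^h\times\prod_{i,j}\mathbb G_m .
\]
Write $y$ for the coordinates on $\cG$. The group law has degree at most one in each of its two arguments.

Let $\bc$ be the sequence whose $m$-th term, for $m\geq1$, records all residues $c_i(\xi,m)\bmod p^E$ and all digits $d_m(\lambda_j)$. It takes values in a finite set. Take a chart such that $F$ contains the $u_i$ and the points supporting the $c_i$. For a sequence $\bb$ in the same finite set, with components $b_i(\xi,m)$ and $\beta_j(m)$, define
\[
R_\bb(z)=\prod_{m\ge1}\biggl(\Bigl(\prod_\xi\Bigl(1-\frac X{\vartheta^{q^m}-\xi}\Bigr)^{b_i(\xi,m)}\Bigr)_i,\ \bigl(u_i(z)^{q^m\beta_j(m)}\bigr)_{i,j}\biggr)\in\cG(F[[z]]).
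\]
The $m$-th factor is a power series in $z^{q^m}$ whose constant term is the identity. So $R_\bb$ depends continuously on $\bb$ for the $z$-adic topology. All the $R_\bb$ converge and are bounded by $1$ on a fixed disc around $0$.

Let $x_\nu\in\cG(F)$ be the partial product of $x$ formed from the exponents and digits of index $m\le r\nu$. Then $x_\nu\to x$, and for large $\nu$
\begin{equation}\label{eq:chain}
x=x_\nu\,R_{\sigma^{r\nu}\bc}(\alpha_\nu).
\end{equation}
Let $\omega$ be the compact set of accumulation points of $(\sigma^{r\nu}\bc)_\nu$.

Let $P\in K[y]$ vanish at $x$. After scaling $P$, we choose the chart and $f$ as in \eqref{eq:f} so that $P=\sum_if_i(\alpha)P_i(y)$, with $P_i\in F[y]$ of degree at most $N_0$. For a constant $C'$, let $\mathcal W$ be the finite-dimensional $F$-space spanned by the products $a(z)f_i(z)\mathfrak m(y)$, where $a\in\mathbf O$, $\deg a\le C'$, and $\mathfrak m$ is a monomial of degree at most $N_0$.

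\begin{prop}\label{prop:polylift}
If $C'$ is large enough, then for every $\bb\in\omega$ there are infinitely many $\nu$ for which some $P_\nu^*\in\mathcal W$ satisfies
\[
P_\nu^*(z,R_\bb(z))=0,\qquad P_\nu^*(\alpha_\nu,y)=P(x_\nu y).
\]
\end{prop}
\begin{proof}
Substituting $f(\alpha)=B(\alpha_0)\cdots B(\alpha_{\nu-1})f(\alpha_\nu)$ and expanding, we get
\[
P(x_\nu y)=\sum_{i,\mathfrak m}v_{\nu,i,\mathfrak m}\,f_i(\alpha_\nu)\,\mathfrak m(y),\qquad v_{\nu,i,\mathfrak m}\in F .
\]
The matrix $B(\alpha_m)$ can be written with a common denominator and numerators in $\cO$ of degree $O(Q^m)$. The $m$-th factor of $x_\nu$ can be written in this way with degree $O(q^m)$. Summing geometric series, we find that a nonzero multiple of the row $v_\nu=(v_{\nu,i,\mathfrak m})$ has entries in $\cO$ of degree at most $CQ^\nu$, with $C$ independent of $\nu$.

Put $g_\nu=(f_i\,\mathfrak m(R_{\sigma^{r\nu}\bc}))_{i,\mathfrak m}$. By \eqref{eq:chain}, $v_\nu g_\nu(\alpha_\nu)=P(x)=0$. Apply Proposition \ref{prop:lift} along a subsequence for which $\sigma^{r\nu}\bc\to\bb$. After undoing the scaling, take $P_\nu^*=\sum V_{i,\mathfrak m}f_i\mathfrak m$.
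\end{proof}

\subsection{Translations preserving the relations}
Let $\mathfrak I\subset\cP[y]$ be the ideal of polynomials vanishing at $x$, and put
\[
H=\{\gamma\in\cG(\ok)\mid P(x\gamma)=0\text{ for all }P\in\mathfrak I\}.
\]
If $\gamma\in H$ and $P\in\mathfrak I$, then $P(y\gamma)\in\mathfrak I$. So $H$ is a Zariski closed submonoid, and hence a subgroup. If $H=\cG(\ok)$, then $\mathfrak I=0$. Choose one chart, one $f$ and one $\mathcal W$ for which Proposition \ref{prop:polylift} applies to a finite set of generators of $\mathfrak I$.

\begin{prop}\label{prop:rigid}
Let $\chi$ be a homomorphism over $\ok$ from $\cG$ to $\mathbb G_a$ or $\mathbb G_m$ which is trivial on $H$. Then the set $\{\chi(R_\bb)\mid\bb\in\omega\}$ is finite.
\end{prop}
\begin{proof}
By compactness, it suffices to show that $\bb\mapsto\chi(R_\bb)$ is locally constant. Fix $\bb'\in\omega$. The space
\[
\mathcal E=\{W(z,R_{\bb'}(z))\mid W\in\mathcal W\}
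\]
is finite-dimensional, and its elements have order at least $-C'$. Choose $\ell$ such that its nonzero elements have order less than $q^\ell-C'$.

Let $\bb\in\omega$ agree with $\bb'$ in the first $\ell$ terms. Then $R_\bb(z)=R_{\bb'}(z)S(z^{q^\ell})$ for some $S\in\cG(F[[Z]])$. Let $P$ be one of the generators of $\mathfrak I$, and take $P_\nu^*$ from Proposition \ref{prop:polylift} for $\bb$. Translation does not raise the degree in $y$, so
\[
P_\nu^*\bigl(z,R_{\bb'}(z)S(Z)\bigr)=\sum_{j\ge0}E_j(z)Z^j\qquad\text{with }E_j\in\mathcal E .
\]
This sum vanishes at $Z=z^{q^\ell}$. Its first nonzero coefficient would then have order at least $q^\ell-C'$. Hence all the $E_j$ are zero.

Putting $z=\alpha_\nu$ gives $P(x_\nu R_{\bb'}(\alpha_\nu)S(Z))=0$. Let $\nu\to\infty$ in the coefficient of each power of $Z$. Since $x_\nu R_{\bb'}(\alpha_\nu)\to x$, we obtain
\[
P(xS(Z))=0 .
\]
Write $P(xy)=\sum_\beta\beta P_\beta(y)$, where $P_\beta\in\ok[y]$ and $\beta$ runs through a $\ok$-basis of $\CC$. The $P_\beta$, for all the generators $P$, define $H$, and we have shown that they vanish at $S(Z)$. By the Nullstellensatz, $\chi(S(Z))$ is the identity. Thus $\chi(R_\bb)=\chi(R_{\bb'})$.
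\end{proof}

\section{Independence over the field of periods}
Let $\chi\colon U_n^h\to\mathbb G_a$ be a nonzero homomorphism over $\ok$, with components $\chi_i$. Write
\[
\chi_i(1-vX)=\sum_{q\nmid j}\sum_{e\ge0}f_{i,j,e}\,v^{jq^e},\qquad f_{i,j}=\sum_ef_{i,j,e}\tau^e\in\ok[\tau].
\]
The elements $1-vX$ generate $U_n(\ok)$, so some $f_{i,j}$ is nonzero. Let $\tau$ act $\ok$-linearly on $\ok$-valued functions, by the rule in Definition \ref{def:triv}. Since $(\vartheta^{q^m}-\xi)^q=\vartheta^{q^{m+1}}-\xi^q$, we have
\begin{equation}\label{eq:chi}
\chi(R_\bb)=\sum_{q\nmid j}\sum_{\xi}\sum_{m\geq1}\frac{a_j(\xi,m)}{(\vartheta^{q^m}-\xi)^j},\qquad a_j=\sum_if_{i,j}\,(b_i\bmod p).
\end{equation}

\begin{lem}\label{lem:pf}
Let $g=\sum a_j(\xi,m)(\vartheta^{q^m}-\xi)^{-j}$ with arbitrary coefficients in $\ok$. Here $m$ runs through $\NN$, $\xi$ through a finite set $\Xi\subset\ok$, and $j$ through a finite set of positive integers not divisible by $q$.
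\begin{enumerate}
\item If $g=0$, then all the coefficients vanish.
\item If $\Xi\cap\oF=\emptyset$ and $g$ is algebraic over $\mathbf F$, then only finitely many coefficients are nonzero.
\item For $\xi\in\ok\setminus\oF$, the product $\prod_{m\ge1}(1-\xi/\vartheta^{q^m})$ is transcendental over $\mathbf F$.
\end{enumerate}
\end{lem}
\begin{proof}
The functions $(\vartheta^{q^m}-\xi)^{-j}=(\vartheta-\xi^{1/q^m})^{-jq^m}$ are pairwise distinct partial fractions, because $q\nmid j$. Let $g_M$ be the sum of the terms with $m<M$. Then $g-g_M\in\ok[[\vartheta^{-q^M}]]$.

(1) By \eqref{eq:pbasis}, $g_M$ is a $q^M$-th power in $\ok(\vartheta)$. So its partial fractions have exponents divisible by $q^M$. Hence all coefficients with $m<M$ vanish, and $M$ is arbitrary.

(2) By \eqref{eq:pbasis}, $g-g_M$ is a $q^M$-th power in the function field $\mathbf F(g)$. Each $\eta\in\ok$ equals $\xi^{1/q^m}$ for only finitely many pairs $(\xi,m)$. Suppose infinitely many coefficients are nonzero. Then one of them belongs to a point $\vartheta=\eta$ above which $g$ has no pole. At a place above this point, $g-g_M$ has a pole whose order is independent of $M$ for large $M$. This order cannot be divisible by every $q^M$.

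(3) If the product were algebraic, its quotient by the factors with $m<M$ would be a $q^M$-th power. Argue as in (2), at a place above some $\xi^{1/q^m}$ where the product is a unit.
\end{proof}

\begin{prop}\label{prop:P}
If $c_1,\dots,c_h$ is $\cP$-free, then $x$ is generic over $\cP$.
\end{prop}
\begin{proof}
Otherwise $H\ne\cG(\ok)$. The quotient is then a nontrivial connected commutative affine group. So there is a nontrivial $\chi$ as in Proposition \ref{prop:rigid}.

Suppose first that $\chi$ maps to $\mathbb G_a$. Then it factors through $U_n^h$. Choose $j$ with $(f_{i,j})_i\ne0$. By Proposition \ref{prop:rigid}, \eqref{eq:chi} and Lemma \ref{lem:pf}\,(1), only finitely many functions $\sum_if_{i,j}(b_i\bmod p)$ occur for $\bb\in\omega$.

Regard $a=\sum_if_{i,j}(c_i\bmod p)$ as a sequence indexed by $m$. It takes values in a finite set. Every accumulation point of $(\sigma^{r\nu}a)_\nu$ agrees with one of those finitely many functions for $m>\max_i\deg_\tau f_{i,j}$. By Lemma \ref{lem:MH}, $a$ is eventually periodic. Apply an $\FF_p$-linear map $\ok\to\FF_p$ which does not annihilate all coefficients of the $f_{i,j}$. We obtain a relation contradicting $\cP$-freeness.

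Suppose next that $\chi$ maps to $\mathbb G_m$. Then it is a character of the torus, with exponents $n_{ij}\in\ZZ$, and
\[
\chi(R_\bb)=\prod_iu_i(z)^{\mu_i(\bb)},\qquad\mu_i(\bb)=\sum_jn_{ij}\sum_{m\ge1}\beta_j(m)q^m .
\]
The $u_i$ are independent over $\ZZ_p$ (cf.\ \cite{K93}). Indeed, let $\prod u_i^{\mu_i}=1$ and take integers $\mu_i'\equiv\mu_i\pmod{p^N}$. Then $\prod u_i^{\mu_i'}\in F^{p^N}$ by \eqref{eq:pbasis}. As $N$ is arbitrary, $\sum\mu_i\dv(u_i)=0$. These divisors are linearly independent by ($*$), so all $\mu_i$ vanish.

Hence each $\mu_i(\bb)$ takes finitely many values on $\omega$. Choose $i$ with $(n_{ij})_j\ne0$ and put $\mu=\sum_jn_{ij}\lambda_j$. The differences
\[
q\lfloor\mu/q^{r\nu+1}\rfloor-\mu_i(\sigma^{r\nu}\bc)
=q\Bigl(\lfloor\mu/q^{r\nu+1}\rfloor-\sum_jn_{ij}\lfloor\lambda_j/q^{r\nu+1}\rfloor\Bigr)
\]
are bounded rational integers. So the sequence $\lfloor\mu/q^{r\nu+1}\rfloor$ has finitely many accumulation points in $\ZZ_p$. By Lemma \ref{lem:MH}, the digits of $\mu$ are eventually periodic. Then $\mu\in\mathbb Q$, contrary to ($*$).
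\end{proof}

\section{Galois groups associated to multiple zeta values}
We now treat periodic exponents. Let $\phi$ be the $\ok$-linear endomorphism $z\mapsto z^Q$ of $\ok((z))$. It preserves $\mathbf F$, and its fixed field is $\ok$. The following is a version of the torsor theorem of difference Galois theory; compare \cite[\S4]{P08}.

\begin{lem}\label{lem:PV}
Let $\mathbf G$ be a linear algebraic group over $\ok$. Let $\Theta\in\mathbf G(\ok((z)))$ satisfy $\Theta=B\,\phi(\Theta)$ with $B\in\mathbf G(\mathbf F)$. There is a closed subgroup $\mathbf H\subset\mathbf G$ such that
\[
\dim\pi(\mathbf H)=\trdeg_{\mathbf F}\mathbf F(\pi(\Theta))
\]
for every homomorphism $\pi$ from $\mathbf G$ to a linear algebraic group over $\ok$.
\end{lem}
\begin{proof}
Let $\mathfrak p\subset\mathbf F[\mathbf G]$ be the ideal of $\Theta$. If $P\in\mathfrak p$, then $P^\phi(B^{-1}y)\in\mathfrak p$. Hence the $\ok((z))$-span of the functions $P(\Theta y)$, for $P\in\mathfrak p$, is stable under $\phi$.

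Expand the elements of this span in a basis of $\ok[\mathbf G]$. It is spanned by its elements of minimal support having one coefficient equal to $1$. These are fixed by $\phi$, so they lie in $\ok[\mathbf G]$. Their common zero set is
\[
\mathbf H=\{\gamma\in\mathbf G(\ok)\mid P(\Theta\gamma)=0\text{ for all }P\in\mathfrak p\}.
\]
This is a closed submonoid, hence a subgroup. Over $\ok((z))$ the zero set of $\mathfrak p$ becomes $\Theta\mathbf H$. Its image under $\pi$ therefore has dimension $\dim\pi(\mathbf H)$, as required.
\end{proof}

Fix $l\ge1$. For $j\in\ZZ/l\ZZ$, let $\epsilon_{\xi,j}\in\cN$ be the indicator function of $\{(\xi,m)\mid m\equiv j\pmod l\}$. The commutator argument in the next proof is that of \cite[\S6]{HM}.

\begin{prop}\label{prop:per}
Let $\Xi\subset\ok$ be separated. Then $(U(\epsilon_{\xi,j}))_{\xi\in\Xi,\,j\in\ZZ/l\ZZ}$ is generic over $\ok$, and $(U(\epsilon_{\xi,j}))_{\xi\in\Xi,\,j\ne0}$ is generic over $\cZ$.
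\end{prop}
\begin{proof}
Suppose that a nonzero polynomial $P$ over the field in question vanishes at the point in question. The function $\tau^l\epsilon_{\xi,j}-\epsilon_{\xi^{q^l},j}$ has finite support. So we may replace the points of $\Xi$ by their $q^l$-th roots as often as we wish. We may also enlarge $\Xi$ and $n$. By (S1) and (S2), we may therefore assume that the coefficients of $P$ involve only Taylor coefficients of order at most $n$, at points of $\Xi$, of $\Omega$ and of finitely many $\Psi_\bw$.

Take a chart with $l\mid r$. Then $\omega=\{\bc\}$, and $R_\bc$ consists of the series
\[
R_{\xi,j}=\prod_{m\equiv j\,(l)}\Bigl(1-\frac X{\vartheta^{q^m}-\xi}\Bigr).
\]
Put $M_{\xi,\bw}=\sum_{i\le n}(\partial_t^{(i)}\Psi_\bw)_\xi(z)X^i$, a matrix over $\ok((z))[X]/(X^{n+1})$. The same construction applied to $\Omega$ gives $\Omega_\xi(z)\prod_jR_{\xi,j}$. It suffices to prove the following two statements.
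\begin{enumerate}
\item[(a)] $(R_{\xi,j})_{\xi,j}$ is generic over $\mathbf F$.
\item[(b)] $(R_{\xi,j})_{\xi,\,j\ne0}$ is generic over the field generated over $\mathbf F$ by the coordinates of all $\Omega_\xi$, $\prod_jR_{\xi,j}$ and $M_{\xi,\bw}$.
\end{enumerate}
Indeed, they force $P_\nu^*=0$ in Proposition \ref{prop:polylift}, and hence $P=0$.

Let $\mathbf G$ be the group of tuples $((a_\xi),(\rho_{\xi,j}),(T_{\xi,\bw}))$ of the following kind: $a_\xi\in\mathbb G_m$, $\rho_{\xi,j}\in U_n$, and $T_{\xi,\bw}$ is lower triangular over $\ok[X]/(X^{n+1})$, with $i$-th diagonal entry $(a_\xi\prod_j\rho_{\xi,j})^{w_i+\dots+w_d}$. Lemma \ref{lem:PV} applies to $\Theta=((\Omega_\xi),(R_{\xi,j}),(M_{\xi,\bw}))$ and gives a subgroup $\mathbf H$.

Since $\Xi$ is separated, the functions $\tau^e\epsilon_{\xi,j}$ have disjoint infinite supports. By \eqref{eq:chi} and Lemma \ref{lem:pf}\,(2), every nonzero homomorphism to $\mathbb G_a$ sends $(R_{\xi,j})$ to an element transcendental over $\mathbf F$. So $\mathbf H$ maps onto $U_n^{l\#\Xi}$. This proves (a).

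Let $\mathbf T$ be the image of $\mathbf H$ in $\mathbb G_m^\Xi$. Let $\pi$ be the homomorphism on $\mathbf G$ which replaces $(\rho_{\xi,j})_j$ by $\prod_j\rho_{\xi,j}$ and keeps the other components. Let $\mathbf N\subset\mathbf H$ and $\mathbf V\subset\pi(\mathbf H)$ be the kernels of the maps forgetting the $T_{\xi,\bw}$. By the Jordan decomposition, a closed subgroup of the product of a torus and a power of $U_n$ is the product of its two projections. Thus
\begin{align*}
\dim\mathbf H&=\dim\mathbf N+\dim\mathbf T+nl\,\#\Xi,\\
\dim\pi(\mathbf H)&=\dim\mathbf V+\dim\mathbf T+n\,\#\Xi .
\end{align*}
So (b) follows once we show $\dim\mathbf N\ge\dim\mathbf V$.

By Lemma \ref{lem:pf}\,(3), every $a_\xi$ is nontrivial on the identity component of $\mathbf T$. Choose a cocharacter of $\mathbf T$ on which all $a_\xi$ are nontrivial, and evaluate it at $\theta$. Lifting the result, we find $\gamma\in\pi(\mathbf H)$ for which no $a_\xi$ is a root of unity. In each triangular component of $\gamma$, differences of distinct diagonal entries are then units.

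It follows that no element $v\ne1$ of $\mathbf V$ commutes with $\gamma$: consider a nonzero entry of $v-1$ nearest to the diagonal. Hence $v\mapsto\gamma v\gamma^{-1}v^{-1}$ is injective on $\mathbf V$. Its image lies in $\pi(\mathbf N)$, because $\mathbf H/\mathbf N$ is commutative. Therefore $\dim\mathbf N\ge\dim\mathbf V$.
\end{proof}

\begin{thm}\label{thm:U}
For each of the three fields $K$, if $c_1,\dots,c_h$ is $K$-free, then $x$ is generic over $K$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:P} we may assume $K\ne\cP$. Apply Lemma \ref{lem:normal} for the field $\cP$. Up to finite support, the $c_i'$ are integer combinations of functions $\epsilon_{\xi,j}$ with a common $l$.

Choose a separated set $\Xi$ such that every point outside $\oF$ occurring here is $\xi^{q^e}$ with $\xi\in\Xi$ and $e\ge0$. For the points $\xi\in\oF$ which occur, $(\tau^N-1)\epsilon_{\xi,j}$ has finite support if $N$ is sufficiently divisible. Let $\mathbf e$ be the column consisting of the $b_i$ with $e_i<E$ and the $\epsilon_{\xi,j}$ with $\xi\in\Xi$. When $K=\cZ$ we omit $j=0$, noting that $\sum_j\epsilon_{\xi,j}$ is $\cZ$-trivial. Then there is a matrix $\mathsf M$ over $\ZZ[\tau]$ such that
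\[
(\tau^N-1)(\det\mathsf A)\,c-\mathsf M\mathbf e\quad\text{is $K$-trivial modulo }p^E .
\]
Since $c$ is $K$-free, $\mathsf M$ has rank $h$ modulo $p$. So it can be completed to a square matrix whose determinant is not divisible by $p$.

The $U(\epsilon_{\xi,j})$ have coordinates in $\cP$. Hence Propositions \ref{prop:P} and \ref{prop:per} show that $(U(\mathbf e),(u_i^{\lambda_j}))$ is generic over $K$. By (U1), so is $(U(\mathsf M\mathbf e),(u_i^{\lambda_j}))$. By (U2) and (U1), so is $x$.
\end{proof}

\section{Hypertranscendence of the values}
Freeness does not depend on $n$. So Theorem \ref{thm:U} gives the algebraic independence of all coefficients of positive order of the full series $U(c_i)$. We now add the constant terms of the unnormalized products.

\begin{prop}\label{prop:values}
Consider a $K$-free family consisting of functions $[b_i,\xi_i]$, where $b_i\in\ZZ_p^{\NN}$ and $\xi_i\in D\setminus\oF$, and of functions $b'$ supported on $\oF\times\NN$. Assume {\rm($*$)}, and let $K'$ be generated over $K$ by the $u_i^{\lambda_j}$ and the coefficients of the $U(b')$. Then all coefficients $g_{i,j}$, $j\ge0$, of the series
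\[
g_i(X)=\sum_{j\ge0}g_{i,j}X^j=\prod_{m\ge1}\Bigl(1-\frac{\xi_i+X}{\theta^{q^m}}\Bigr)^{b_{i,m}}
\]
are algebraically independent over $K'$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:U}, the quotients $g_{i,j}/g_{i,0}$ with $j\ge1$ are algebraically independent over $K'$. The transcendence degree of the $g_{i,0}$ over $K'(g_{i,j}/g_{i,0}\mid j<N)$ is nonincreasing in $N$. Choose $N\ge1$ from which it is constant. Then the $g_{i,j}$ with $j\ge N$ are algebraically independent over $K''=K'(g_{i,j}\mid j<N)$.

Suppose $P((g_{i,j})_{j\le n})=0$, where the coefficients of $P$ are polynomials over $\ok$ in the generators of $K'$. Take a chart for all the data involved. Consider the ring homomorphism
\[
\cD\colon L\to L[[Y]],\qquad a(\alpha)\mapsto a(\alpha+Y).
\]
It is continuous in each coefficient, and it fixes $L^{p^e}$ modulo $Y^{p^e}$. By \eqref{eq:pbasis}, it maps $F$ into $F[[Y]]$. Its fixed field is $\FF_Q$.

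We check that $\cD$ maps the coefficients of $P$ into $K'[[Y]]$. There are three kinds of generators.
\begin{enumerate}
\item We have $\cD(u^\lambda)=u^\lambda(\cD u/u)^\lambda\in u^\lambda F[[Y]]$.
\item The $m$-th factors of $U(b')$ are fixed modulo $Y^{q^m}$, since $b'$ is supported at points of $\FF_Q$. So $\cD U(b')\in U(b')F[[X,Y]]$.
\item Let $\psi$ be a prolongation of a system of $K$. Then $\psi(\xi)$ is a matrix over $F$ times $\psi^{(r\nu)}(\xi)$, and
\[
\cD\bigl(\psi^{(r\nu)}(\xi)\bigr)\equiv\sum_j\partial_t^{(j)}\psi^{(r\nu)}|_{t=\xi}\,(\cD\xi-\xi)^j\pmod{Y^{Q^\nu}}.
\]
These Taylor coefficients lie in $K$ by \eqref{eq:twist}, and $\nu$ is arbitrary.
\end{enumerate}
Let $P^\cD$ be the resulting polynomial over $K'[[Y]]$.

Put $\eta_i=\cD\xi_i-\xi_i\in YF[[Y]]$. It is nonzero because $\xi_i\notin\oF$. Since $\cD(\theta^{q^m})\equiv\theta^{q^m}\pmod{Y^{q^m}}$, applying $\cD$ to the product factor by factor gives
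\[
\sum_j\cD(g_{i,j})X^j=g_i(\eta_i+X)\,E_i,\qquad E_i\in1+YF[[X,Y]].
\]
Thus $P^\cD$ vanishes at the coefficients of $1,X,\dots,X^n$ in the series $g_i(\eta_i+X)E_i$.

In this identity, the coefficient of each power of $Y$ is a polynomial over $K''$ in finitely many of the independent elements $g_{i,j}$, $j\ge N$. So the identity remains true if we replace $g_i(X)$ by
\[
\sum_{j<N}g_{i,j}X^j+X^NT_i(X),
\]
where the $T_i$ are polynomials of degree at most $n$ with indeterminate coefficients. As $\eta_i\ne0$, the map
\[
T_i\longmapsto(\eta_i+X)^N\,T_i(\eta_i+X)\,E_i\bmod X^{n+1}
\]
is a linear bijection over $F((Y))$. Hence $P^\cD=0$, and putting $Y=0$ gives $P=0$.
\end{proof}

\section{A proof of the main results}
For a bounded sequence $a=(a_m)_{m\ge1}$ of integers, put
\[
\hat a_m=\sum_{j\ge0}q^ja_{m+j},\qquad G_a(t)=\prod_{m\ge1}(1-t/\theta^{q^m})^{\hat a_m}.
\]
Then $\hat a\equiv a\pmod p$ and $G_{a+a'}=G_aG_{a'}$. If $a$ is the digit sequence of $s$, then $G_a=G(s)$.

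If $a$ is eventually zero, $G_a$ is a rational function without zeros or poles in $D$. If $a$ has period $l$, then $(1-q^l)\hat a$ is an integer sequence of period $l$. So $G_a^{1-q^l}$ is a monomial in the products $\prod_{m\equiv j\,(l)}(1-t/\theta^{q^m})$. Consequently:
\begin{enumerate}
\item[(G)] If $a$ is $K$-trivial and $\xi\in D$, then $J_n(G_a,\xi)$ is algebraic over $K$. When $K=\cZ$, it is algebraic over $\ok(J_n(\Omega,\xi))$.
\end{enumerate}

\begin{lem}\label{lem:lattice}
Let $\mathbf a$ be a bounded sequence in $\ZZ^h$. There is a smallest subgroup $\Lambda$ modulo which $\mathbf a$ is $K$-trivial. For any basis $(\mathbf v_j)$ of $\Lambda$ we can write $\mathbf a=\mathbf a'+\sum_jb_j\mathbf v_j$, where $\mathbf a'$ is $K$-trivial and the $b_j$ are bounded integer sequences. No nontrivial $\FF_p$-linear combination of the $b_j\bmod p$ is $K$-trivial.
\end{lem}
\begin{proof}
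For $K=\ok$, the group $\Lambda$ is generated by the values which $\mathbf a$ takes infinitely often. Let $\Lambda_l$ be generated by the values which $\sigma^l\mathbf a-\mathbf a$ takes infinitely often. For $K=\cZ$ we have $\Lambda=\Lambda_1$. There are finitely many groups $\Lambda_l$, and $\Lambda_{l'}\subset\Lambda_l$ when $l\mid l'$. So there is a smallest one, and it is $\Lambda$ for $K=\cP$.

Let $\mathbf a'$ be the lift of $\mathbf a\bmod\Lambda$ by a set-theoretic section sending $0$ to $0$. This defines the $b_j$. A $K$-trivial nontrivial combination of the $b_j\bmod p$ would make $\mathbf a$ $K$-trivial modulo a subgroup of index $p$ in $\Lambda$, contrary to minimality.
\end{proof}

We return to the pairs $(s_i,\xi_i)$. Choose a separated subset $\Xi\subset\{\xi_1,\dots,\xi_h\}$ such that each $\xi_i\notin\oF$ is $\xi^{q^e}$ for some $\xi\in\Xi$ and $e\ge0$. The definition of $G(s)$ gives
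\begin{align}
G(s;\xi^{q^e})&=G(\lfloor s/q^e\rfloor;\xi)^{q^e}\prod_{m=1}^e\Bigl(1-\frac{\xi^{q^e}}{\theta^{q^m}}\Bigr)^{\lfloor s/q^m\rfloor}&&(\xi^{q^e}\in D),\label{eq:frob}\\
G(s;\xi)&=\prod_{j=1}^l\Bigl(1-\frac{\xi^{1/q^j}}\theta\Bigr)^{\sum_{m\equiv j\,(l)}q^m\lfloor s/q^m\rfloor}&&(\xi\in\FF_{q^l}),
\end{align}
where $m$ runs through $\NN$ in the last exponent. These formulas write every monomial in the $G(s_i;\xi_i)$ explicitly as
\begin{equation}\label{eq:mono}
\prod_{\xi\in\Xi}G_{a_\xi}(\xi)\cdot\prod_\iota v_\iota^{\mu_\iota}.
\end{equation}
Here the $a_\xi$ are bounded integer sequences, the $v_\iota$ are finitely many one-units in a finite extension of $k$, and $\mu_\iota\in\ZZ_p$. The next theorem contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:full}
Let $K$ be $\ok$, $\cZ$ or $\cP$.
\begin{enumerate}
\item The monomial \eqref{eq:mono} is algebraic over $K$ if and only if every $a_\xi$ is $K$-trivial and the divisor $\sum_\iota\mu_\iota\dv(v_\iota)$ has rational coefficients.
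\item We have $\trdeg_KK(\mathsf G)=\sum_{j=0}^n\delta_j^K$.
\item We have $\trdeg_{\ok(\mathsf C)}\ok(\mathsf C,\mathsf G)=\sum_{j=0}^n\delta_j^\cZ$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $c_i=[(\lfloor s_i/q^m\rfloor)_m,\xi_i]$. Let $K_1$ be generated over $K$ by the coefficients of order at most $n$ of the $U(c_i)$. By \eqref{eq:GU}, $K(\mathsf G)$ is generated over $K_1$ by the values $G(s_i;\xi_i)$.

\emph{The normalized series.} Apply Lemma \ref{lem:normal} to $c=(c_i)$, with $p^E>n$. By (U1) and (U2), $K_1$ has the same algebraic closure as the field generated over $K$ by the $U(b_i)^{p^{e_i}}$ modulo $X^{n+1}$. Theorem \ref{thm:U} gives
\[
\trdeg_KK_1=\sum_i\lfloor n/p^{e_i}\rfloor=\sum_{j=1}^n\#\{i\mid e_i\le v_p(j)\}.
\]
Let $\sigma$ act on $\cN$ by shifting $m$. It preserves $K$-triviality modulo $p^e$, and it commutes with $\tau$ up to functions of finite support. We have
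\[
\mathbf d_i=(1-q\sigma)c_i,\qquad c_i\equiv\sum_{0\le j<e}q^j\sigma^j\mathbf d_i\pmod{p^e}.
\]
So $(c_i)$ and $(\mathbf d_i)$ have the same modules $N_e$. By Lemma \ref{lem:normal}, $\trdeg_KK_1=\sum_{j=1}^n\delta_j^K$.

\emph{The values.} Write each $G(s_i;\xi_i)$ in the form \eqref{eq:mono}. For each $\xi\in\Xi$, apply Lemma \ref{lem:lattice} to the $h$ sequences $a_\xi$ obtained in this way. This gives sequences $b_{\xi,j}$.

Let $(u_i)$ be a basis of the torsion-free group generated by the $v_\iota$. Choose $\lambda_j\in\ZZ_p$ which, together with $1$, form a basis of the $\mathbb Q$-span of $1$ and the $\mu_\iota$. Then ($*$) holds. By (G), each $G(s_i;\xi_i)$ is an element algebraic over $K$ times a monomial, with rational exponents, in the numbers
\begin{equation}\label{eq:basis}
G_{b_{\xi,j}}(\xi),\qquad u_i^{\lambda_j}.
\end{equation}

Apply Lemma \ref{lem:normal} to those $c_i$ with $\xi_i\in\oF$. This gives a $K$-free family of functions $b'$ supported on $\oF\times\NN$. Since $\Xi$ is separated, it remains $K$-free when we adjoin all $[\hat b_{\xi,j},\xi]$. Let $K_2$ be generated over $K$ by all coefficients of the series $U(\cdot)$ of this enlarged family.

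If $\xi_i=\xi^{q^e}$ with $\xi\in\Xi$, then $c_i$ agrees with $\tau^e[(\lfloor s_i/q^{m+e}\rfloor)_m,\xi]$ up to finite support. It is convenient here to apply Lemma \ref{lem:lattice} to the digit sequences of the $\lfloor s_i/q^e\rfloor$, of which the sequences $a_\xi$ are the $q^e$-multiples by \eqref{eq:frob}. We take the $b_{\xi,j}$ to be those so obtained; everything said above remains valid for them. Then $c_i$ is a $\ZZ[\tau]$-combination of the $[\hat b_{\xi,j},\xi]$ plus a $K$-trivial function. Thus the elements of $K_1$ are algebraic over $K_2$.

By Theorem \ref{thm:U} and Proposition \ref{prop:values}, the numbers \eqref{eq:basis} are algebraically independent over $K_2$, and hence over $K_1$. So a monomial in the $G(s_i;\xi_i)$ is algebraic over $K$ exactly when all its exponents with respect to \eqref{eq:basis} vanish. The exponents of the $G_{b_{\xi,j}}(\xi)$ vanish exactly when the $a_\xi$ are $K$-trivial. The $\dv(u_i)$ are linearly independent, so the other exponents vanish exactly when the divisor in (1) is rational. This proves (1).

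It also shows that $\trdeg_{K_1}K(\mathsf G)$ is the rank of the matrix of exponents, which is $\delta_0^K$. This proves (2).

\emph{The smaller base field.} Let $K=\cZ$. The upper bounds above used elements of $\cZ$ in only two places. The first is the points $U(c_i')$. Here $c_i'$ is $\cZ$-trivial and supported at points $\xi_j^{q^e}$. So up to finite support it is a $\ZZ[\tau]$-combination of the $[(1,1,\dots),\xi_j]$, and $U(c_i')\in U_n(\ok(\mathsf C))$. The second is the use of (G) at points of $\Xi$, which gives elements algebraic over $\ok(\mathsf C)$.

Hence the left side of (3) is at most the right side. The reverse inequality follows from (2), since $\ok(\mathsf C)\subset\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}]
As $\Omega$ has no zero in $D$, we have $\ok(\mathsf C)\subset\ok(\mathsf C,\mathsf Z)\subset\cZ$. By Theorem \ref{thm:full}, $\mathsf G$ has the same transcendence degree over the two outer fields. So it has the same transcendence degree over the middle one, which is \eqref{eq:add}.
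\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sep}]
A change of basis of $\ZZ^h$ replaces the $G(s_i)$ by monomials in them and does not change the field. By Lemma \ref{lem:lattice}, we may then assume that the sequences are $a_j'+e_jb_j$ for $j\le\rho$ and $a_j'$ for $j>\rho$, with all $a_j'$ $K$-trivial. By (G), the $a_j'$ do not affect the transcendence degree.

The family $([\hat b_j,\xi])_{j,\,\xi\in\Xi}$ is $K$-free. By Proposition \ref{prop:values}, all Taylor coefficients of the $G_{b_j}$ at points of $\Xi$ are algebraically independent over $K$. Finally, $J_n(G_{b_j}^{e_j},\xi)$ and $J_{n_j}(G_{b_j},\xi)$, where $n_j=\lfloor n/p^{v_p(e_j)}\rfloor$, generate fields with the same algebraic closure.
\end{proof}

\begin{eg}
The following hold over each of the three fields.

(1) Let $q>p$, let $s$ be irrational with all digits in $\{0,p\}$, and let $\xi\in D\setminus\oF$. Then $\Lambda=p\ZZ$. So $J_n(G(s),\xi)$ has transcendence degree $1+\lfloor n/p\rfloor$.

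(2) Let $s$ be irrational with all digits in $\{0,1\}$, and let $\xi\in\ok\setminus\oF$ satisfy $|\xi|<q$. Take the two pairs $(s,\xi)$ and $(qs,\xi^q)$. The function $\mathbf d_2-\tau\mathbf d_1$ has finite support, and $\delta_j^K=1$ for $j\ge1$. On the other hand, \eqref{eq:frob} reads
\[
G(qs;\xi^q)=G(s;\xi)^q\,(1-\xi/\theta)^{qs},
\]
so $\delta_0^K=2$. The transcendence degree is $n+2$.
\end{eg}

The sums in our last statement are, up to sign, values of the Carlitz--Goss type polygamma functions \cite[Proposition 1.10]{H26}. The case $K=\ok$, $\Xi=\{\theta\}$, $s_i=q^{i-1}/(1-q^h)$ is \cite[Theorem 1.11]{H26}.

\begin{cor}\label{cor:poly}
Let $\Xi\subset D$ be separated. Assume that no nontrivial $\FF_p$-linear combination of the sequences $(d_m(s_i)\bmod p)_m$, $1\le i\le h$, is $K$-trivial. Then the numbers
\[
G(s_i;\xi),\qquad\sum_{m\ge1}\frac{d_m(s_i)}{(\theta^{q^m}-\xi)^j}\qquad(1\le i\le h,\ \xi\in\Xi,\ j\ge1,\ p\nmid j)
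\]
are algebraically independent over $K$.
\end{cor}
\begin{proof}
Write $G(s_i;\xi+X)/G(s_i;\xi)=U=1+\sum_jy_jX^j$. By Proposition \ref{prop:values}, the values $G(s_i;\xi)$ and the $y_j$, for all $i$ and $\xi$, are algebraically independent over $K$. The $j$-th sum is the coefficient of $X^j$ in $-XU^{-1}\,dU/dX$. It equals $-jy_j$ plus a polynomial in $y_1,\dots,y_{j-1}$, and the claim follows.
\end{proof}

\end{document}
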